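# Elementary proofs of Tân's theorems on the essential dimension of unipotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tân bounded the essential dimension of a smooth unipotent group over an arbitrary field, and showed that it is zero exactly when the group is split. We give short proofs of both theorems that use only textbook facts. The bound comes from a minimal smooth connected normal subgroup, which is an étale cover of the additive group. The splitting criterion comes from taking the polynomial part of a unitriangular matrix of rational functions.

## 1. Introduction

Let $G$ be a smooth affine group over a field $k$. Its *essential dimension* $\operatorname{ed}G$ is the least $d$ such that, for every field $K\supset k$, every class in $H^1(K,G)$ descends to an intermediate field of transcendence degree at most $d$ over $k$. The group is *special* if $H^1(K,G)$ is trivial for all $K$.

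A unipotent group is *split* if it has a composition series over $k$ with quotients $\mathbb G_a$. A smooth unipotent group $G$ has a largest split subgroup $G_s$, and this subgroup is normal. We reprove this in Corollary 2.

**Theorem A.** *Let $G$ be a smooth unipotent group over a field $k$, and put $H=G/G_s$. Let $p^n$ be the order of $H/H^0$ if $\operatorname{char}k=p>0$, and let $n=0$ otherwise. Then*
$$\operatorname{ed}G\le \operatorname{ed}(H/H^0)+\dim H\le n+\dim H .$$

**Theorem B.** *For a smooth unipotent group $G$ over any field $k$, the following are equivalent:* (i) *$G$ is split;* (ii) *$G$ is special;* (iii) *$\operatorname{ed}G=0$.*

### Previous work

Theorem A is due to Tân [T1, Theorem 1.1]. Its second inequality was proved by Ledet [Le] for constant groups and by Tossici and Vistoli [TV] in general.

Theorem B was proved in [T1, Theorem 1.2 and Corollary 1.3] for finite extensions of certain valued fields, including all fields finitely generated over a perfect field. Tân later gave a much shorter proof, valid over every field [T2]. The equivalence of (ii) and (iii) holds for all smooth affine groups [TV, Proposition 4.3].

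The simplest earlier proofs that I know are [T1] for Theorem A and [T2] for Theorem B. Both quote three substantial inputs.

1. Tits's presentation of a smooth commutative $p$-torsion group over an infinite field as the zero scheme of a single $p$-polynomial. For Theorem B one also needs the principal part to be anisotropic when the group is wound [CGP, B.1.13].
2. Tits's theory of wound groups, the split part and the cckp-kernel [CGP, B.3].
3. The surjectivity of $H^1(K,G)\to H^1(K,G/N)$ for a normal unipotent subgroup $N$ [Oe], and its bijectivity for split $N$ [GM].

The proof of Theorem A then uses twisted forms of normal subgroups. A variant in [T1, Remark 4.8] replaces the cckp-kernel by a theorem of Tân and Thắng on subgroups of codimension one. The proof of Theorem B uses a valuation estimate, a reduction to the commutative case, and a separate argument for connectedness.

### What is new

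The theorems are known, and the contribution of this paper is the proofs. They quote none of inputs 1–3. Two arguments, which to my knowledge are new, make this possible.

* **Lemma 4** shows by minimality that one can remove a dimension from $G$ by dividing by two central subgroups, each contained in $\mathbb G_a$. Theorem A then needs no twisting and no $p$-polynomials in several variables.
* **Lemma 6** turns a rational solution of an orbit equation into a polynomial one by division with remainder. It shows that a group of essential dimension zero is a retract of an affine space. This treats noncommutative groups, disconnected groups and all fields of characteristic $p$ at once.

The other auxiliary statements are known. They are credited where they appear, and each is proved in full.

## 2. Conventions and textbook facts

Groups are affine group schemes of finite type over $k$. Subgroups are closed, and kernels and quotients are scheme-theoretic. We write $k_s$ for a separable closure of $k$.

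A group is unipotent if it embeds in a group $U$ of upper unitriangular matrices. Quotients of unipotent groups are unipotent. Whenever we consider a unipotent group, we fix such an embedding.

List the entries above the diagonal as $x_0,\dots,x_{N-1}$, in order of increasing distance from the diagonal. Define $U_i\subset U$ by $x_0=\dots=x_{i-1}=0$. Then
$$U=U_0\supset\dots\supset U_N=1,\qquad [U,U_i]\subset U_{i+1},\qquad x_i\colon U_i/U_{i+1}\xrightarrow{\ \sim\ }\mathbb G_a .$$

We use the following facts.

* **(F1)** Every proper subgroup of $\mathbb G_a$ is the kernel of a nonzero additive polynomial. Hence every nontrivial quotient of $\mathbb G_a$ is isomorphic to $\mathbb G_a$ [DG, IV, §2, 1.1].
* **(F2)** A $\mathbb G_a$-torsor over an affine scheme is trivial, and $H^i(K,\mathbb G_a)=0$ for every field $K$ and $i>0$. In particular, split groups such as $U$ are special.
* **(F3)** Over a perfect field, a smooth connected unipotent group is split [Bo, 15.5].
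* **(F4)** If $G$ is smooth and $A\subset G$ is smooth and connected, then $[G,A]$ is a smooth connected $k$-subgroup [Bo, 2.3].
* **(F5)** Let $G$ be smooth. The exact sequences of Galois cohomology [Se, I.5.4 and I.5.7] give the following, naturally in $K$.
  * (a) If $G\subset U$, then $H^1(K,G)$ is the set of $U(K)$-orbits on $(U/G)(K)$.
  * (b) If $C\subset G$ is smooth and central and $H^2(K,C)=0$, then $H^1(K,G)\to H^1(K,G/C)$ is surjective, and its fibres are the orbits of $H^1(K,C)$.

In characteristic zero every unipotent group is smooth and connected, so both theorems follow from (F3) and (F2). **From now on, $\operatorname{char}k=p>0$.**

## 3. The split part

For connected groups, the two statements of this section are due to Tits; see [CGP, B.3.2 and B.3.4]. We prove them by choosing a polynomial of least degree.

**Lemma 1.** *Let $G$ be smooth and unipotent. If there is a nonconstant morphism $\mathbb A^r\to G$, then $G$ has a central subgroup isomorphic to $\mathbb G_a$.*

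*Proof.* Call a $k_s$-morphism $\varphi\colon\mathbb A^1\to G$ with $\varphi(0)=1$ a *path*. The given morphism takes different values at two $k_s$-points. Restricting it to the line through them and translating, we get a nontrivial path.

Let $i$ be the largest index such that $U_i$ contains a nontrivial path. For a path $\varphi$ in $U_i$, put $f_\varphi=x_i\circ\varphi\in t\,k_s[t]$. By the choice of $i$, this polynomial is zero only if $\varphi$ is trivial. Choose a nontrivial path $\varphi$ in $U_i$ for which $q=\deg f_\varphi$ is least.

For $g\in G(k_s)$ and $a\in k_s$, consider the paths
$$t\mapsto[g,\varphi(t)],\qquad t\mapsto\varphi(t+a)\,\varphi(a)^{-1}\varphi(t)^{-1}.$$
The first lies in $U_{i+1}$. The second lies in $U_i$, and its polynomial $f_\varphi(t+a)-f_\varphi(a)-f_\varphi(t)$ has degree less than $q$. So both are trivial. Since $k_s$-points are dense in smooth schemes, $\varphi$ is a homomorphism from $\mathbb G_a$ to the centre of $G_{k_s}$. In particular $f_\varphi$ is additive, so $q$ is a power of $p$.

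It remains to descend to $k$. Let $L/k$ be a finite Galois extension over which $\varphi$ is defined, and let $c$ be the leading coefficient of $f_\varphi$. For $\lambda\in L^\times$, put
$$\psi(t)=\prod_{\sigma\in\operatorname{Gal}(L/k)}({}^\sigma\varphi)\big(\sigma(\lambda)t\big).$$
This is a Galois-invariant homomorphism into the centre, so it is defined over $k$. The coefficient of $t^q$ in $f_\psi$ is $\sum_\sigma\sigma(c)\sigma(\lambda)^q$. The characters $\lambda\mapsto\sigma(\lambda)^q$ are distinct, hence linearly independent, so this coefficient is nonzero for some $\lambda$. The image of $\psi$ is then isomorphic to $\mathbb G_a$ by (F1). ∎

**Corollary 2.** *Let $G$ be smooth and unipotent. By repeatedly dividing by a central subgroup isomorphic to $\mathbb G_a$, one reaches a quotient $G/S$ such that every morphism $\mathbb A^r\to G/S$ is constant. The normal subgroup $S$ is the largest split subgroup $G_s$ of $G$.*

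*Proof.* Apply Lemma 1 as long as possible. The dimension drops at each step, so the process stops. The group $S$ is split by construction. Every homomorphism $\mathbb G_a\to G/S$ is trivial. By induction along a composition series, every split subgroup of $G$ therefore has trivial image in $G/S$. ∎

## 4. Proof of Theorem A

We need only the simplest case of the extension inequality of [TV, Lemma 3.4] and [T1, Proposition 2.2].

**Lemma 3.** *Let $G$ be smooth, and let $C$ be a smooth central subgroup that embeds in $\mathbb G_a$. Then $\operatorname{ed}G\le\operatorname{ed}(G/C)+1$. If $C\cong\mathbb G_a$, then $\operatorname{ed}G\le\operatorname{ed}(G/C)$.*

*Proof.* If $C\cong\mathbb G_a$, then $H^2(K,C)=0$ for all $K$, and $\operatorname{ed}C=0$. Otherwise (F1) gives an exact sequence of smooth groups
$$0\to C\to\mathbb G_a\xrightarrow{\ P\ }\mathbb G_a\to0 .$$
By (F2), $H^2(K,C)=0$ and $H^1(K,C)=K/P(K)$. The class of $a\in K$ descends to $k(a)$, so $\operatorname{ed}C\le1$.

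Let $\alpha\in H^1(K,G)$. Its image in $H^1(K,G/C)$ comes from a class over a subfield $E$ with $\operatorname{trdeg}_kE\le\operatorname{ed}(G/C)$. By (F5b), that class lifts to some $\beta\in H^1(E,G)$, and $\alpha=\gamma\cdot\beta_K$ for some $\gamma\in H^1(K,C)$. The class $\gamma$ descends to a subfield $E'$ with $\operatorname{trdeg}_kE'\le\operatorname{ed}C$. So $\alpha$ descends to the compositum $EE'$, whose transcendence degree is at most $\operatorname{ed}(G/C)+\operatorname{ed}C$. ∎

For any group $B$, the $k$-vector space $\operatorname{Hom}(B,\mathbb G_a)$ is cut out in $k[B]$ by the linear condition $\Delta f=f\otimes1+1\otimes f$. Hence, for every field extension $L/k$,
$$\operatorname{Hom}(B,\mathbb G_a)\otimes_kL=\operatorname{Hom}(B_L,\mathbb G_{a,L}).\tag{$*$}$$

**Lemma 4.** *Let $k$ be infinite, and let $G$ be smooth and unipotent of positive dimension. Then $G$ has smooth central subgroups $F\subset A$ such that $A$ is connected, $F$ is finite and embeds in $\mathbb G_a$, and $A/F\cong\mathbb G_a$.*

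*Proof.* Choose a nontrivial smooth connected normal subgroup $A$ of least dimension. (One candidate is $G^0$.) Every smooth connected normal subgroup of $G$ properly contained in $A$ is then trivial. We use this three times.

First, $[G,A]\ne A$ because $G$ is nilpotent. By (F4), $[G,A]$ is trivial, so $A$ is central.

Second, the image $pA$ of multiplication by $p$ differs from $A$, because $U$ is killed by a power of $p$. So $pA=0$.

Third, $A$ is split over $\bar k$ by (F3). It therefore has a homomorphism to $\mathbb G_a$ over $\bar k$ with nonzero differential. By $(*)$, there is such a homomorphism $\chi\colon A\to\mathbb G_a$ over $k$. It is surjective, and its kernel $F$ is smooth. The group $F^0$ is central in $G$ and properly contained in $A$, so it is trivial. Thus $F$ is finite étale and $A/F\cong\mathbb G_a$.

Finally, $F(k_s)$ is an $\mathbb F_p$-vector space, so homomorphisms $F(k_s)\to k_s$ separate its points. By $(*)$, the elements of $\operatorname{Hom}(F,\mathbb G_a)$ that vanish at a given nonzero point of $F(k_s)$ form a proper $k$-subspace. Since $k$ is infinite, some element lies outside these finitely many subspaces. Its kernel is étale and has no nonzero $k_s$-point, so it embeds $F$ in $\mathbb G_a$. ∎

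*Proof of Theorem A.* Corollary 2 and Lemma 3 give $\operatorname{ed}G\le\operatorname{ed}H$.

If $k$ is finite, then $H^0$ is split by (F3). It is trivial because $H$ contains no copy of $\mathbb G_a$, and the first inequality follows.

If $k$ is infinite and $\dim H>0$, apply Lemma 4 to $H$. Two applications of Lemma 3 give
$$\operatorname{ed}H\le\operatorname{ed}(H/F)+1\le\operatorname{ed}(H/A)+1 .$$
The group $H/A$ is smooth and unipotent, has dimension $\dim H-1$, and has the same component group as $H$. After $\dim H$ such steps we obtain $\operatorname{ed}H\le\operatorname{ed}(H/H^0)+\dim H$.

For the second inequality, let $\Gamma\subset U$ be an étale group of order $p^n>1$. Let $C=\Gamma\cap U_i$, with $i$ the largest index for which this group is nontrivial. Then $C$ is étale and central in $\Gamma$, and $x_i$ embeds it in $\mathbb G_a$. By Lemma 3 and induction on $n$,
$$\operatorname{ed}\Gamma\le\operatorname{ed}(\Gamma/C)+1\le n .$$
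Take $\Gamma=H/H^0$. ∎

## 5. Proof of Theorem B

This section is independent of Section 4. Its first lemma is due to Rosenlicht [Ro].

**Lemma 5.** *For every subgroup $G\subset U$, the variety $U/G$ is isomorphic over $k$ to an affine space.*

*Proof.* Put $G_i=GU_i$, so that $G_0=U$ and $G_N=G$. Since $U_i/U_{i+1}$ is central in $U/U_{i+1}$, the group $G_{i+1}$ is normal in $G_i$, and $G_i/G_{i+1}$ is a quotient of $U_i/U_{i+1}\cong\mathbb G_a$. By (F1), the map $U/G_{i+1}\to U/G_i$ is an isomorphism or a $\mathbb G_a$-torsor. By (F2) and induction on $i$, each $U/G_i$ is an affine space. ∎

To motivate the next lemma, let $P$ be an additive polynomial over $k$, and suppose that $P(f_1,\dots,f_r)=t$ with $f_j\in k(t)$. Then the polynomial parts of the $f_j$ satisfy the same equation.

The same principle holds for unitriangular matrices, if the polynomial part is defined by a factorization of Birkhoff type. To handle several variables we make the denominator monic, a device familiar from the solution of Serre's problem on projective modules [Qu].

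**Lemma 6.** *Let $U$ act on $X=\mathbb A^m_k$. Put $R=k[X]$ and $K=k(X)$, and let $\xi\in X(R)$ be the point given by the identity map of $X$. Let $y\in X(k)$. If $\xi\in U(K)\,y$, then $\xi\in U(R)\,y$.*

*Proof.* We may assume $m\ge1$. Write $\xi=sy$ with $s\in U(K)$, and let $h\in R$ be a common denominator of the entries of $s$.

Choose coordinates $t_1,\dots,t_m$ on $X$ in which $y=0$. Make the substitution of Noether normalization, $t_j\mapsto t_j+t_m^{D^j}$ for $j<m$, with $D>\deg h$. This fixes the origin, and after scaling $h$ we may assume that $h$ is monic in $t_m$.

Let $I\subset R[1/h]$ consist of $0$ and the rational functions of negative degree in $t_m$. It is a $k$-subspace closed under multiplication. Division with remainder by powers of $h$ gives
$$R[1/h]=R\oplus I .$$

We can factor $s=uv$, where $u\in U(R)$ and $v$ is unitriangular with all entries above the diagonal in $I$. Indeed, the equation $s=uv$ says that
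$$u_{ij}+v_{ij}=s_{ij}-\sum_{i<l<j}u_{il}v_{lj}\qquad(i<j),$$
and this determines $u_{ij}\in R$ and $v_{ij}\in I$ by induction on $j-i$. We now have
$$u^{-1}\xi=vy .$$

The coordinates of the left side lie in $R$. The orbit map $g\mapsto gy$ is given by polynomials over $k$ in the entries of $g$ above the diagonal. These polynomials have no constant term, since $y=0$. So the coordinates of the right side lie in $I$. As $R\cap I=0$, both sides equal $0=y$. Hence $\xi=uy$. ∎

*Proof of Theorem B.* The implication (i)⇒(ii) is (F2), and (ii)⇒(iii) is clear.

Suppose that $\operatorname{ed}G=0$. Let $\pi\colon U\to X=U/G$ be the quotient map, and put $o=\pi(1)$. By Lemma 5, $X$ is an affine space. We use the notation of Lemma 6.

By (F5a), the orbit of $\xi$ is a class in $H^1(K,G)$. It descends to a subfield of $K$ algebraic over $k$. That subfield is $k$, because $K/k$ is purely transcendental. By (F5a) again, $\xi\in U(K)\,y$ for some $y\in X(k)$.

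Lemma 6 now gives a morphism $u\colon X\to U$ with $u(x)y=x$ identically. Put $w(x)=u(x)u(o)^{-1}$. Then $w(x)o=x$ and $w(o)=1$. Therefore
$$\rho(g)=w(\pi(g))^{-1}g$$
fixes $o$ for every $g$ in $U$. So $\rho$ is a morphism $U\to G$, and it is the identity on $G$.

The composite $U\xrightarrow{\rho}G\to G/G_s$ is thus surjective. Since $U$ is an affine space, it is also constant, by Corollary 2. So the smooth group $G/G_s$ is trivial, and $G$ is split. ∎

## References

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

[CGP] B. Conrad, O. Gabber and G. Prasad, *Pseudo-reductive Groups*, Cambridge University Press, 2010.

[DG] M. Demazure and P. Gabriel, *Groupes algébriques*, Tome I, Masson and North-Holland, 1970.

[GM] P. Gille and L. Moret-Bailly, *Actions algébriques de groupes arithmétiques*, in: Torsors, Étale Homotopy and Applications to Rational Points, London Math. Soc. Lecture Note Ser. 405 (2013), 231–249.

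[Le] A. Ledet, *On the essential dimension of $p$-groups*, in: Galois Theory and Modular Forms, Dev. Math. 11, Kluwer, 2004, 159–172.

[Oe] J. Oesterlé, *Nombres de Tamagawa et groupes unipotents en caractéristique $p$*, Invent. Math. 78 (1984), 13–88.

[Qu] D. Quillen, *Projective modules over polynomial rings*, Invent. Math. 36 (1976), 167–171.

[Ro] M. Rosenlicht, *Questions of rationality for solvable algebraic groups over nonperfect fields*, Ann. Mat. Pura Appl. (4) 61 (1963), 97–120.

[Se] J.-P. Serre, *Galois Cohomology*, Springer, 2002.

[T1] Nguyễn Duy Tân, *On the essential dimension of unipotent algebraic groups*, J. Pure Appl. Algebra 217 (2013), 432–448. Numbering follows arXiv:1012.2984.

[T2] Nguyễn Duy Tân, *Special unipotent groups are split*, J. Pure Appl. Algebra 222 (2018); arXiv:1807.11564.

[TV] D. Tossici and A. Vistoli, *On the essential dimension of infinitesimal group schemes*, Amer. J. Math. 135 (2013), 103–114; arXiv:1001.3988.
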